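# Algebraicity of categorical entropy on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov, Haiden, Katzarkov and Kontsevich asked whether the exponential of categorical entropy is algebraic. For the varieties where a positive answer is known, the entropy is computed by the action on the numerical Grothendieck group. This method breaks down on any surface with a $(-2)$-curve. We prove that the exponential of the entropy of every autoequivalence is an algebraic unit for each smooth complex projective surface which is not birational to $\mathbb P^2$, a K3 surface or an Enriques surface. The same holds for surfaces with big anticanonical class and for relatively minimal rational elliptic surfaces. The proof does not use generators of the autoequivalence group.

## 1. Introduction

Entropy is the basic dynamical invariant of an autoequivalence $\Phi$ of the bounded derived category $\mathbf D(X)$ of a smooth complex projective variety. Let $G$ be a split generator. Let $\delta(G,E)$ be the least number of shifts of $G$ having an iterated extension which contains $E$ as a direct summand. The *categorical entropy* of [DHKK] is
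$$h(\Phi)=\lim_{n\to\infty}\tfrac1n\log\delta(G,\Phi^nG).$$
For several classes of varieties it is given by a formula of Gromov–Yomdin type.

**Theorem 1.1** ([Kik], [KT], [Yok], [Fan], [Yod]). *Let $X$ be a curve, a variety with $K_X$ or $-K_X$ ample, an abelian variety or a bielliptic surface. Then $e^{h(\Phi)}$ is the spectral radius of $\Phi$ on the numerical Grothendieck group.*

In these cases $e^{h(\Phi)}$ is an algebraic unit, like the stretch factor of a pseudo-Anosov map [Thu]. The number $h(\Phi)$ is the value at $t=0$ of a function $h_t(\Phi)$, whose algebraicity is asked about in [DHKK, §4.1]. At $t=0$ the question reads as follows.

**Question 1.2.** Is $e^{h(\Phi)}$ an algebraic integer?

The analogous question for rational maps has a negative answer [BDJ]. The aim of this paper is to study Question 1.2 for surfaces. The formula of Theorem 1.1 fails on K3 surfaces [Ouc] and on every surface containing a $(-2)$-curve [Mat]. A product of spherical twists can produce exponentially large cohomology sheaves whose classes cancel in the Grothendieck group, so there is no evident integer matrix with eigenvalue $e^{h(\Phi)}$.

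We consider the following condition on a surface $X$.

> $(*)$ There are finitely many $(-2)$-curves on $X$, and each connected component of their union $Z$ is either negative definite or the support of a fibre of an elliptic fibration of $X$.

**Theorem 1.3 (Main Theorem).** *Let $X$ be a smooth complex projective surface satisfying $(*)$, with $K_X$ not numerically trivial. For every autoequivalence $\Phi$ of $\mathbf D(X)$, the number $e^{h(\Phi)}$ is an algebraic unit. Its degree is bounded in terms of $X$ alone.*

**Corollary 1.4.** *The number $e^{h(\Phi)}$ is an algebraic unit for every autoequivalence $\Phi$ in each of the following cases.*

1. *$X$ is not birational to $\mathbb P^2$, a K3 surface or an Enriques surface.*
2. *$-K_X$ is big; for instance, $X$ is a weak del Pezzo or toric surface.*
3. *$X$ is a relatively minimal rational elliptic surface.*

*In particular, Question 1.2 has a positive answer for all minimal surfaces other than K3 and Enriques surfaces.*

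**Remark 1.5.** We comment on related work and on the origin of the tools.

- Fan [Fan] shows that the *function* $e^{h_t}$ need not be algebraic in $e^t$ on abelian varieties. We deal only with $t=0$.
- For twists along chains of spherical objects, dimensions of Hom spaces are intersection numbers of arcs [KhS], so Thurston's theory applies. For the 2-Calabi–Yau categories of types $A_2$ and $\widehat A_1$, growth is computed by the automata of [BDL]. Our argument uses no such model, and covers all Du Val configurations and all Kodaira fibres.
- We use Mukai's lemma [Muk], and the fact that the maximal ideal of a singular point annihilates the spherical objects over it. Rigidity and schematic supports of cohomology sheaves are controlled in a similar way in [IU, §4]; see also [IOU, §3].
- The multiplicities of Definition 2.4 are modelled on string coordinates of crystals, in the geometric form of [KaS]. Lemma 3.2 is a version with error term of the generic rank formulas of Schofield [Sch] and Crawley-Boevey [CB].

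### 1.1. Summary of the sections

Section 2 is preliminary. It introduces the operation of peeling a spherical object off a given object.

Section 3 is the core of the paper. We consider a set of objects which are reduced to zero by a fixed finite sequence of peelings, and between which $\operatorname{Ext}^1$ has dimension at most $b$. On such a set, each function $\dim\operatorname{Hom}(T,-)$ is an integral linear form in the peeling multiplicities, up to an error $O(b)$. The form belongs to a finite list which does not depend on $b$.

In Section 4 we use $(*)$ to construct one periodic sequence of peelings which works for all spherical objects supported on $Z$.

In Section 5 we apply this to the objects $\Phi^nE$. The Ext groups between $\Phi^mE$ and $\Phi^nE$ depend only on $m-n$. This leads to an integral linear recurrence with error $O(n)$, and so to algebraicity of the growth rate.

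Section 6 determines the contribution of the complement of $Z$ and completes the proof.

### 1.2. Remaining questions

We prove nothing about K3 and Enriques surfaces, or about surfaces violating $(*)$. We also do not know whether the units in Theorem 1.3 dominate their Galois conjugates. If they do, the degree bound would make the set of entropies on a fixed $X$ discrete.

### 1.3. Notation and conventions

From now on $X$ is a smooth projective surface over $\mathbb C$, and $\omega=\omega_X$. We write $\hom$ and $\operatorname{ext}^i$ for dimensions, and put $\hom^\bullet(E,F)=\sum_j\hom(E,F[j])$.

The symbols $\mathbf D^{\le i}$, $\mathbf D^{\ge i}$, $\tau$ and $\mathcal H^i$ refer to the standard t-structure. The difference between the top and bottom cohomological degrees of $E$ is $\operatorname{amp}E$. The subcategory of objects supported on $Z$ is $\mathbf D_Z$.

An object $S$ is *spherical* if $S\otimes\omega\simeq S$ and $\operatorname{RHom}(S,S)\simeq\mathbb C\oplus\mathbb C[-2]$.

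## 2. Preliminaries

### 2.1. Growth rates

Fix a split generator $G$ which is a sum of line bundles, and put
$$\|E\|=\hom^\bullet(G,E),\qquad\gamma_\Phi(E)=\limsup_{n\to\infty}\|\Phi^nE\|^{1/n}.$$
The function $\|\cdot\|$ is subadditive on triangles, and each $\hom^\bullet(T,-)$ is bounded by a multiple of it. We have $\gamma_\Phi(E)\ge1$ for $E\ne0$. If $E$ lies in the thick subcategory generated by $E_1,\dots,E_r$, then $\gamma_\Phi(E)\le\max_i\gamma_\Phi(E_i)$.

By [DHKK, Theorem 2.6], $\gamma_\Phi(G)=e^{h(\Phi)}$. Serre duality then gives $h(\Phi^{-1})=h(\Phi)$.

The following is a form of the localization inequality of [BCJKL].

**Lemma 2.1.** *Let $\mathcal N\subset\mathbf D(X)$ be thick and let $p\ge1$. Suppose that in $\mathbf D(X)/\mathcal N$ the object $\Phi^pG$ is a summand of an iterated extension of $\delta$ shifts of $G$. Then*
$$e^{h(\Phi)}\le\max\Big\{\delta^{1/p},\ \sup_{N\in\mathcal N}\gamma_\Phi(N)\Big\}.$$

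*Proof.* Objects $E,E'$ which are isomorphic in the quotient are joined by a roof of morphisms with cones in $\mathcal N$. Hence $\|\Phi^nE\|$ and $\|\Phi^nE'\|$ differ by at most $\|\Phi^nN\|$ for a fixed $N\in\mathcal N$. Every triangle of the quotient is isomorphic to the image of a triangle. So there is $N\in\mathcal N$ with
$$\|\Phi^{n+p}G\|\le\delta\|\Phi^nG\|+\|\Phi^nN\|$$
for all $n$. Iterating this gives the assertion. ∎

### 2.2. Mukai's inequality

**Lemma 2.2.** *Let $K\to E\to Q\xrightarrow{x}K[1]$ and $K'\to E'\to Q'\xrightarrow{x'}K'[1]$ be triangles with $\operatorname{Hom}(K,Q')=0=\operatorname{Ext}^2(Q,K')$. Define*
$$d\colon\operatorname{Hom}(K,K')\oplus\operatorname{Hom}(Q,Q')\to\operatorname{Ext}^1(Q,K'),\qquad(f,g)\mapsto f[1]x-x'g.$$
*Then*
$$\operatorname{ext}^1(K,K')+\operatorname{ext}^1(Q,Q')+\dim\operatorname{coker}d\le\operatorname{ext}^1(E,E').$$

*Proof.* The complex $F^0=\operatorname{RHom}(E,E')$ has a filtration $F^2\subset F^1\subset F^0$ with
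$$F^2=\operatorname{RHom}(Q,K'),\quad F^1/F^2=\operatorname{RHom}(K,K')\oplus\operatorname{RHom}(Q,Q'),\quad F^0/F^1=\operatorname{RHom}(K,Q').$$
By the first vanishing, $H^1(F^1)$ embeds in $\operatorname{Ext}^1(E,E')$. By the second, it is an extension of $H^1(F^1/F^2)$ by $\operatorname{coker}d$. ∎

By Serre duality the lemma applies to the triangles $\tau_{<0}E\to E\to\tau_{\ge0}E$. Thus
$$\operatorname{ext}^1(\tau_{\ge0}E,\tau_{\ge0}E')\le\operatorname{ext}^1(E,E').\tag{2.1}$$

Suppose that $E$ has support of dimension at most one. Filter each cohomology sheaf by support, starting with its zero-dimensional part and adding one irreducible curve at a time. Refine this by Harder–Narasimhan filtrations. We call the resulting nonzero semistable sheaves the *factors* of $E$.

**Corollary 2.3.** *Suppose moreover that $E\otimes\omega\simeq E$ and $\operatorname{ext}^1(E,E)=2$. Then $K_X\cdot C=0$ for each curve $C\subset\operatorname{Supp}E$, and at most one factor $M$ satisfies $c_1(M)^2\ge0$.*

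*Proof.* The filtrations are preserved by isomorphisms and commute with twisting by line bundles. So all their subquotients are invariant under $\otimes\,\omega$. The equality $\chi(M\otimes\omega)=\chi(M)$ gives the first assertion.

At each step there are no nonzero maps from the subobject to the quotient. Lemma 2.2 therefore gives $\sum_M\operatorname{ext}^1(M,M)\le2$. Finally, $\operatorname{ext}^1(M,M)=2\hom(M,M)+c_1(M)^2$ by Riemann–Roch. ∎

### 2.3. Peeling off spherical objects

**Definition 2.4.** To *peel* a spherical object $S$ off $E$ is to replace $E$ by the object $K$ in the triangle of the universal map
$$K\to E\to S\otimes A\to K[1],\qquad A=\operatorname{Hom}(E,S)^*.\tag{2.2}$$
A *word* is a finite sequence $S_1,\dots,S_k$ of spherical objects. Put $E_0=E$, obtain $E_s$ by peeling $S_s$ off $E_{s-1}$, and put
$$a_s(E)=\hom(E_{s-1},S_s).$$
The word *exhausts* $E$ if $E_k=0$.

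A set $\mathcal E$ of objects is *$b$-rigid* if $\operatorname{ext}^1(E,E')\le b$ for all $E,E'\in\mathcal E$.

Since $\operatorname{End}S=\mathbb C$ and $\operatorname{Ext}^1(S,S)=0$, we have $\operatorname{Hom}(K,S)=0$ in (2.2). Dually, $\operatorname{Ext}^2(S,K)=0$. Hence Lemma 2.2 applies to any two triangles (2.2) with the same $S$. In particular, peeling preserves $b$-rigidity.

### 2.4. Relative Fourier–Mukai transforms

**Theorem 2.5** ([Bri, §§4–5]). *Let $X\to B$ be a relatively minimal elliptic surface. There are a relatively minimal elliptic surface $Y\to B$ and an equivalence $\Theta\colon\mathbf D(Y)\to\mathbf D(X)$ with the following properties. The kernels of $\Theta$ and $\Theta^{-1}[-1]$ are sheaves on $X\times_BY$, flat over both factors. The sheaves $\Theta(\mathcal O_y)$ are pure of dimension one.*

In particular, $\Theta$ commutes with the action of functions on $B$, and it sends sheaves into $\mathbf D^{\ge0}$.

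## 3. Dimensions of Hom spaces are linear up to bounded error

The purpose of this section is to prove the following theorem. Fix a word $S_1,\dots,S_k$, and put $|T|=\sum_s\hom^\bullet(T,S_s)$.

**Theorem 3.1.** *For each $v\ge0$ there is a constant $c$, depending only on $v$ and the word, with the following property. Let $\mathcal E$ be a $b$-rigid set of objects exhausted by the word, and let $|T|\le v$. Then there are integers $w_s$ with $|w_s|\le c$ such that*
$$\Big|\hom(T,E)-\sum_sw_sa_s(E)\Big|\le cb\qquad\text{for all }E\in\mathcal E.$$

### 3.1. The rank of a connecting map

Fix a spherical object $S$, an object $T$ and a $b$-rigid set $\mathcal E$. For $E\in\mathcal E$ let $K_E$ and $A_E$ be as in (2.2), and put
$$V=\operatorname{Hom}(T,S),\qquad P_E=\operatorname{Ext}^1(S,K_E),\qquad W_E=\operatorname{Ext}^1(T,K_E).$$
The last arrow of (2.2) is a linear map $x_E\colon A_E\to P_E$. Let $I_E$ be the image of the connecting map
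$$V\otimes A_E\to W_E,\qquad u\otimes a\mapsto x_E(a)\circ u.$$
For a subspace $U\subset V$, let $P_EU\subset W_E$ be the span of the compositions.

**Lemma 3.2.** *Let $U=\{u\in V\mid P_E\circ u\subset I_E\text{ for all }E\in\mathcal E\}$. Then for all $E\in\mathcal E$,*
$$0\le\dim P_EU+\dim(V/U)\dim A_E-\dim I_E\le b(\dim V)^3.$$

*Proof.* Since $P_EU\subset I_E$, the middle term is the dimension of
$$N=\ker\big((V/U)\otimes A_E\to W_E/P_EU\big).$$
Choose $u_1,\dots,u_r\in V$ lifting a basis of $V/U$.

Fix $E'\in\mathcal E$. For $\nu=\sum_iu_i\otimes a_i\in N$ and a functional $q$ on $W_{E'}$ vanishing on $I_{E'}$, define a functional on $\operatorname{Hom}(A_E,P_{E'})=\operatorname{Ext}^1(S\otimes A_E,K_{E'})$ by
$$\theta_{\nu,q}(y)=q\Big(\sum_iy(a_i)\circ u_i\Big).$$
We claim that it vanishes on the image of the map $d$ of Lemma 2.2. If $y=x_{E'}g$ with $g\colon A_E\to A_{E'}$, then the sum lies in $I_{E'}$. If $y=f[1]x_E$ with $f\colon K_E\to K_{E'}$, then the sum lies in $f[1]\circ P_EU\subset P_{E'}U\subset I_{E'}$. This proves the claim.

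Hence the $\theta_{\nu,q}$ span a space of dimension at most $b$. Each of them is a tensor of rank at most $r$ in $A_E\otimes P_{E'}^*$. Choosing a basis of the span among them, we find a subspace $A(E')\subset A_E$ of dimension at most $br$ such that all $\theta_{\nu,q}$ lie in $A(E')\otimes P_{E'}^*$.

The subspace $U$ is the intersection of the subspaces $U_{E'}=\{u\mid P_{E'}\circ u\subset I_{E'}\}$. It is already the intersection of at most $r$ of them. Let $A'$ be the sum of the corresponding $A(E')$, so that $\dim A'\le br^2$.

Take a functional $\alpha$ on $A_E$ vanishing on $A'$, and take $\nu\in N$ as above. Put $u=\sum_i\alpha(a_i)u_i$. For each of the chosen $E'$, contracting $\theta_{\nu,q}$ with $\alpha$ gives $q(P_{E'}\circ u)=0$ for every $q$. Thus $u\in U_{E'}$.

It follows that $u\in U$, and so $\alpha(a_i)=0$ for all $i$. Therefore $N\subset(V/U)\otimes A'$ and $\dim N\le br^3$. ∎

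### 3.2. Proof of Theorem 3.1

We use induction on $k$, for all $v$ simultaneously. If $k=0$, every member of $\mathcal E$ is zero. Otherwise put $S=S_1$. The objects $K_E$ form a $b$-rigid set exhausted by $S_2,\dots,S_k$.

Write $r_T(E)=\dim I_E$. The long exact sequence of (2.2) gives
$$\hom(T,E)=\hom(T,K_E)+\hom(T,S)\,a_1(E)-r_T(E)-r_{T[1]}(E).$$
The first term is covered by induction and the second is already linear. As $|T[1]|=|T|$, it remains to treat $r_T(E)$. By Lemma 3.2, it suffices to treat $\dim P_EU$.

Complete the universal map $T\to T''=U^*\otimes S$ to a triangle $T'\to T\to T''$. It does not depend on $E$, and $|T'|,|T''|\le v(1+|S|)$. The space $P_EU$ is the image of $\operatorname{Ext}^1(T'',K_E)\to\operatorname{Ext}^1(T,K_E)$. Consequently
$$\dim P_EU=\sum_{j\ge1}(-1)^{j-1}\Big(\operatorname{ext}^j(T,K_E)-\operatorname{ext}^j(T',K_E)+\operatorname{ext}^{j+1}(T'',K_E)\Big).$$

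Each term has the form $\pm\hom(H,K_E)$, where $H$ is a shift of $T$, $T'$ or $T''$. The object $K_E$ is an iterated extension of copies of $S_2,\dots,S_k$. So the term vanishes for all $E$ unless $\operatorname{Hom}(H,S_s)\ne0$ for some $s$. At most $|T|+|T'|+|T''|$ terms remain, and the induction hypothesis applies to each. All resulting constants depend only on $v$ and the word. ∎

## 4. Exhausting thin objects by a periodic word

In this section and the next we assume $(*)$.

Each connected component $Z_0$ of $Z$ is the support of a fibre of a morphism: either the contraction of $Z_0$ to a Du Val point, or an elliptic fibration. The local ring of the image point acts on the identity functor of $\mathbf D_{Z_0}$. We call an object of $\mathbf D_Z$ *thin* if the maximal ideals of these rings act on it by zero.

Shifts and truncations of thin objects are thin. Every spherical object of $\mathbf D_Z$ is thin, since the maximal ideals act nilpotently and its endomorphism ring is $\mathbb C$.

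**Proposition 4.1.** *There are a word $S_1,\dots,S_l$ in $\mathbf D_Z\cap\mathbf D^{\ge-1}$ and a class $\mathcal U\subset\mathbf D^{\le0}$ of thin objects such that*

1. *$\mathcal U$ contains every thin object of $\mathbf D^{\le-1}$;*
2. *if $E\in\mathcal U$, then $E_l\in\mathcal U[1]$.*

The category $\mathbf D_Z$ is the orthogonal sum of the $\mathbf D_{Z_0}$. So we may treat one component at a time and concatenate the words.

### 4.1. Du Val configurations

Consider the perverse t-structure of perversity $-1$ for the contraction, and let $\mathfrak m$ be the maximal ideal of the singular point. We have $\mathbf D^{\le-1}\subset{}^p\mathbf D^{\le0}\subset\mathbf D^{\le0}$.

By [VdB, §3.2 and Proposition 3.5.7], the heart is equivalent near the singular point, linearly over the base, to the category of finite modules over a module-finite algebra $\Lambda$. Its simple objects over $\mathfrak m$ are the $\mathcal O_C(-1)[1]$ for curves $C\subset Z_0$ and the structure sheaf of the fundamental cycle. These are spherical.

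Let $\mathcal U$ consist of the thin objects of ${}^p\mathbf D^{\le0}$. Let the word be the list of these simple objects repeated $L$ times, where $L$ is the Loewy length of $\Lambda/\mathfrak m\Lambda$.

For $E\in{}^p\mathbf D^{\le0}$ and a simple object $S$, the map ${}^p\mathcal H^0(E)\to S\otimes A$ is surjective. Peeling replaces ${}^p\mathcal H^0(E)$ by the kernel and leaves the other perverse cohomology objects unchanged. So one pass through the list replaces ${}^p\mathcal H^0(E)$ by a subobject of its radical.

If $E\in\mathcal U$, then $\mathfrak m$ annihilates ${}^p\mathcal H^0(E)$. Hence $E_l\simeq{}^p\tau_{<0}E\in\mathcal U[1]$.

### 4.2. Elliptic fibres

The fibre $F=\sum m_CC$ contains no $(-1)$-curve and the assertion is local near $F$. So we may assume that $X\to B$ is relatively minimal. Let $t$ be a local parameter at the image of $F$.

Let $\mathcal U_X(N)$ consist of the thin objects $E\in\mathbf D^{\le0}$ supported on $F$ such that $\operatorname{Hom}(E,\mathcal O_C(N))=0$ for every component $C$. These classes decrease as $N$ increases.

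**Lemma 4.2.** *For each $N\ge0$ there is a word of line bundles on components of $F$ which carries $\mathcal U_X(-N)$ into $\mathcal U_X(N)$.*

*Proof.* Let $E\in\mathbf D^{\le0}$ be thin, put $M=\mathcal H^0(E)$, and suppose that $\operatorname{Hom}(M,\mathcal O_C(a-1))=0$. The image of the universal map $M\to\mathcal O_C(a)\otimes A$ is a bundle on $C$ whose summands have degree both at most and at least $a$. By universality the map is surjective.

Peeling off $\mathcal O_C(a)$ therefore gives $K\in\mathbf D^{\le0}$, with $\mathcal H^0(K)$ the kernel and $\operatorname{Hom}(K,\mathcal O_C(a))=0$. The endomorphism $t$ of $K$ factors through $\mathcal O_C(a)\otimes A[-1]$, so it vanishes. Thus $K$ is thin, and we may continue with $a+1,a+2,\dots$.

Suppose that a block of such steps for $C$ replaces $M$ by $M'$. The sheaf $M/M'$ is pure, supported on $C$ and killed by $t$. Hence $M(-m_CC)\to M$ factors through $M'$. The resulting map is an isomorphism at the generic point of any other component $C'$. Consequently
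$$\operatorname{Hom}(M,\mathcal O_{C'}(j))=0\ \Longrightarrow\ \operatorname{Hom}\big(M',\mathcal O_{C'}(j-m_C\,C\cdot C')\big)=0.$$

Put $e=2\max_Cm_C$. Since $F\cdot C'=0$, we have $\sum_{C\ne C'}m_C\,C\cdot C'=2m_{C'}\le e$. Now take, for each $C$ in turn, the block
$$\mathcal O_C(-N-e+1),\ \dots,\ \mathcal O_C(N+e).$$
When its turn comes, there are no nonzero maps to $\mathcal O_C(-N-e)$. After the block there are none to $\mathcal O_C(N+e)$, and at the end of the word there are none to $\mathcal O_C(N)$. ∎

Take $Y$ and $\Theta$ as in Theorem 2.5. The corresponding fibre of $Y$ supports a spherical object. The Euler form vanishes on objects supported on an irreducible fibre, so this fibre is reducible and consists of $(-2)$-curves. We define $\mathcal U_Y(N)$ in the same way.

**Lemma 4.3.** *For $N\gg0$ we have $\Theta\,\mathcal U_Y(N)\subset\mathcal U_X(-N)$ and $\Theta^{-1}[-1]\,\mathcal U_X(N)\subset\mathcal U_Y(-N)$.*

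*Proof.* Let $\Xi$ be either functor. It preserves thinness, and the sheaves $\Xi(\mathcal O_x)$ form a bounded family. For a component $C'$ of the target fibre put $R_a=\Xi^{-1}\mathcal O_{C'}(a)$. Then
$$\operatorname{Ext}^j(R_a,\mathcal O_x)=\operatorname{Ext}^j(\mathcal O_{C'}(a),\Xi\mathcal O_x).$$
For $j=2$ this is dual to $\operatorname{Hom}(\Xi\mathcal O_x,\mathcal O_{C'}(a))$, which vanishes for all $x$ when $a\ll0$.

For such $a$, the object $R_a$ is locally a complex of free modules in degrees $-1$ and $0$. Being supported on a curve, it is a pure one-dimensional sheaf. Hence it is an iterated extension of line bundles on components of the fibre.

Fix $a\ll0$. Let $N\ge-a$ bound from above the degrees of the line bundles occurring in $R_a$ and $R_{a-1}$, for all $C'$. For $E\in\mathcal U(N)$ and $j\le0$ we obtain
$$\operatorname{Ext}^j(\Xi E,\mathcal O_{C'}(a))=\operatorname{Ext}^j(\Xi E,\mathcal O_{C'}(a-1))=0.$$
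The sequence $0\to\mathcal O_{C'}(a-1)\to\mathcal O_{C'}(a)\to\mathcal O_y\to0$ gives $\operatorname{Ext}^{<0}(\Xi E,\mathcal O_y)=0$ for all points $y$ of the fibre. Hence $\Xi E\in\mathbf D^{\le0}$, and $\Xi E\in\mathcal U(a)\subset\mathcal U(-N)$. ∎

Fix $N\gg0$ and put $\mathcal U=\mathcal U_X(-N)$. Take the word of Lemma 4.2 for $X$, followed by the image under $\Theta[1]$ of the word for $Y$. It lies in $\mathbf D^{\ge-1}$ and acts as follows:
$$\mathcal U\longrightarrow\mathcal U_X(N)\subset\Theta\,\mathcal U_Y(-N)[1]\longrightarrow\Theta\,\mathcal U_Y(N)[1]\subset\mathcal U[1].$$
This completes the proof of Proposition 4.1. ∎

### 4.3. Finitely many coordinates

**Corollary 4.4.** *There is a function $\beta$ from thin objects to $\mathbb Z^{2l}$ with the following property. For each $T\in\mathbf D(X)$ there are a finite set $\Omega(T)\subset\mathbb Z^{2l}$ and a constant $c_T$ such that, whenever $\mathcal E$ is a set of thin objects with $\hom^\bullet(E,E')\le b$ for all $E,E'\in\mathcal E$, some $w\in\Omega(T)$ satisfies*
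$$|\hom^\bullet(T,E)-w\cdot\beta(E)|\le c_T\,b\,(\operatorname{amp}E+1)\qquad\text{for all }E\in\mathcal E.$$

*Proof.* Extend the word of Proposition 4.1 to all $s\in\mathbb Z$ by $S_{s+l}=S_s[1]$. Any object $M$ has $\operatorname{Hom}(M,S_s)=0$ for $s\ll0$. So $M_s$ and $a_s(M)$ are defined for all $s$, starting from $M_s=M$ for $s\ll0$. We make two observations.

(a) *If $M\in\mathbf D^{\ge0}$ is thin, then $M_l=0$.* For $j\gg0$ we have $M_{-jl}=M\in\mathcal U[-j]$. Repeated use of Proposition 4.1 gives $M_l\in\mathcal U[1]\subset\mathbf D^{\le-1}$. On the other hand $S_s[-1]\in\mathbf D^{\ge0}$ for $s\le l$, so $M_l\in\mathbf D^{\ge0}$.

(b) *For $s\le0$ we have $a_s(\tau_{\ge0}M)=a_s(M)$.* Here $S_s\in\mathbf D^{\ge0}$, so maps to $S_s$ factor uniquely through $\tau_{\ge0}$. The octahedral axiom then shows that peeling off $S_s$ commutes with $\tau_{\ge0}$.

For thin $E$ and $s\le l$ put
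$$\beta_s(E)=\sum_{j\in\mathbb Z}a_s\big(\tau_{\ge0}(E[j])\big).$$
The sum is finite, by (a) applied to shifts of $E$. By (b) and $a_{s-l}(M)=a_s(M[1])$, we have $\beta_{s-l}=\beta_s$ for $s\le0$. So every $\beta_s$ is an entry of $\beta=(\beta_{1-l},\dots,\beta_l)$.

We may shift $T$ into $\mathbf D^{\ge3}$. Then $\hom(T,M)=\hom(T,\tau_{\ge0}M)$ for all $M$, because $X$ is a surface. Choose $s_0\le0$ with $\operatorname{Hom}(T,S_s)=0$ for all $s\le s_0$. Since $S_s[-1]=S_{s-l}$, we also have $\hom(T,M)=\hom(T,M_{s_0})$.

The objects $(\tau_{\ge0}(E[j]))_{s_0}$, for $E\in\mathcal E$ and $j\in\mathbb Z$, form a $b$-rigid set by (2.1) and §2.3. By (a), the word $S_{s_0+1},\dots,S_l$ exhausts them. Theorem 3.1 gives integers $w_s$ with $|w_s|\le c$ such that
$$\Big|\hom(T,E[j])-\sum_{s_0<s\le l}w_s\,a_s\big(\tau_{\ge0}(E[j])\big)\Big|\le cb$$
for all $E$ and $j$, where $c$ depends only on $T$.

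The left side is zero if $(\tau_{\ge0}(E[j]))_{s_0}=0$. By (a), this holds for all but $\operatorname{amp}E+O_T(1)$ values of $j$. Summing over $j$ proves the assertion. ∎

## 5. Growth rates of spherical objects are algebraic units

**Theorem 5.1.** *Let $\Phi$ be an autoequivalence of $\mathbf D(X)$ with $\Phi(\mathbf D_Z)\subset\mathbf D_Z$, and let $E\in\mathbf D_Z$ be spherical. Then $\gamma=\gamma_\Phi(E)$ is an algebraic unit of degree at most $2l$.*

*Proof.* We may assume that $\gamma>1$. The objects $\Phi^nE$ for $n\ge0$ are thin. Their amplitude is $O(n)$, since $\Phi$ is a Fourier–Mukai transform. Put $u_n=\|\Phi^nE\|$ and $\Omega_p=\Omega(\Phi^{-p}G)$ for $p\in\mathbb Z$. Note that
$$u_{m+p}=\hom^\bullet(\Phi^{-p}G,\Phi^mE).$$

**Step 1.** Let $J\subset\mathbb Z$ be finite. Suppose that for every $\mathbf w=(w_p)\in\prod_{p\in J}\Omega_p$ we have chosen a nonzero Laurent polynomial
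$$Q_{\mathbf w}(z)=\sum_{p\in J}c_pz^p\in\mathbb Z[z^{\pm1}]\qquad\text{with}\qquad\sum_pc_pw_p=0.$$
We show that $\gamma$ is a root of $P=\prod_{\mathbf w}Q_{\mathbf w}$.

Let $D$ bound the absolute values of the exponents in all the $P/Q_{\mathbf w}$. For $n\ge D$ consider the set
$$\mathcal E_n=\{\Phi^mE:|m-n|\le D\}.$$
It satisfies the hypothesis of Corollary 4.4 with $b=\max_{|i|\le2D}\hom^\bullet(E,\Phi^iE)$, which does not depend on $n$. Hence there is $\mathbf w$, depending on $n$, such that
$$u_{m+p}=w_p\cdot\beta(\Phi^mE)+O(n)\qquad(p\in J,\ |m-n|\le D).$$

Let $\sigma$ be the shift operator, $(\sigma u)_m=u_{m+1}$. Then $(Q_{\mathbf w}(\sigma)u)_m=O(n)$ for $|m-n|\le D$. Applying $(P/Q_{\mathbf w})(\sigma)$, we obtain
$$(P(\sigma)u)_n=O(n),$$
and now the polynomial does not depend on $n$.

The series $f(z)=\sum_{n\ge0}u_nz^n$ has nonnegative coefficients and radius of convergence $1/\gamma$. By Pringsheim's theorem it is singular at $z=1/\gamma$. By the estimate above, $P(1/z)f(z)$ extends holomorphically to $0<|z|<1$. Therefore $P(\gamma)=0$.

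**Step 2.** Consider the finite sequences $(w_0,\dots,w_p)$, with $w_i\in\Omega_i$, in which no term lies in the subgroup generated by the earlier ones. They form a finitely branching tree. It has no infinite branch because $\mathbb Z^{2l}$ is noetherian, so it is finite by König's lemma.

Thus for $J=\{0,\dots,p_0\}$ with $p_0$ large, every $Q_{\mathbf w}$ can be chosen monic. By Step 1, $\gamma$ is an algebraic integer. The same argument with $\Omega_0,\Omega_{-1},\Omega_{-2},\dots$ shows that $\gamma^{-1}$ is an algebraic integer.

Finally, any $2l+1$ vectors of $\mathbb Z^{2l}$ are linearly dependent. So Step 1 applies to $J=\{0,\dots,2l\}$, and $\gamma$ has degree at most $2l$. ∎

The sheaves $\mathcal O_C$ and $\mathcal O_C(-1)$, for the curves $C\subset Z$, generate $\mathbf D_Z$. Hence we obtain the following.

**Corollary 5.2.** *If $Z\ne\emptyset$ and $\Phi(\mathbf D_Z)\subset\mathbf D_Z$, then $\sup_{E\in\mathbf D_Z}\gamma_\Phi(E)$ is an algebraic unit of degree at most $2l$.*

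## 6. Proof of the main theorem

Let $X$ and $\Phi$ be as in Theorem 1.3. We distinguish two cases.

### 6.1. Surfaces without a relatively minimal elliptic fibration

**Lemma 6.1.** *We have $\Phi(\mathbf D_Z)\subset\mathbf D_Z$. On $\mathbf D(X)/\mathbf D_Z=\mathbf D(X\setminus Z)$, the functor $\Phi$ agrees with $\Phi_0=f_*(-\otimes L)[m]$ for some $f\in\operatorname{Aut}X$, $L\in\operatorname{Pic}X$ and $m\in\mathbb Z$.*

*Proof.* We use Uehara's trichotomy [Ueh, Theorem 1.1]. Since $K_X\not\equiv0$ and $X$ has no relatively minimal elliptic fibration, it says that the components of the support of the kernel which dominate $X$ have dimension two.

Hence $\Phi(\mathcal O_x)\simeq\mathcal O_{f(x)}[m]$ for general $x$, where $f$ is birational [Huy, Lemma 4.5 and Corollary 6.14]. The map $f$ is a K-equivalence by [Huy, Lemma 6.9], and so it is an automorphism [Kaw, Lemma 4.2]. For every $x$, the support of $E=\Phi(\mathcal O_x)$ is then connected, contains $f(x)$, and has dimension at most one. Moreover $c_1(E)\equiv0$.

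Suppose that $x\notin Z$ and that $\operatorname{Supp}E$ is a curve. A component $C$ through $f(x)$ is not a $(-2)$-curve, so $K_X\cdot C=0$ forces $C^2\ge0$. By Corollary 2.3, exactly one factor of $E$ is supported on $C$, and all other components lie in $Z$. Thus $kC\equiv D$ for some $k>0$ and some divisor $D$ supported on these other components.

By $(*)$, the intersection form on $Z$ is negative semidefinite. Since $D^2\ge0$, the divisor $D$ is orthogonal to every curve in $Z$. Hence $C$ is disjoint from $Z$. Connectedness gives $D=0$, which contradicts $kC\equiv D$.

Therefore $\Phi(\mathcal O_x)\simeq\mathcal O_{f(x)}[m]$ for all $x\notin Z$. By orthogonality to these objects, $\Phi(\mathbf D_Z)\subset\mathbf D_Z$. Outside $Z\times Z$, the kernel is a shifted line bundle on the graph of $f$, as in [Huy, Corollary 5.23]. This line bundle extends to $X$. ∎

**Lemma 6.2.** *The number $e^{h(\Phi_0)}$ is the spectral radius $\rho$ of $f$ on $\operatorname{NS}(X)_{\mathbb R}$.*

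For trivial $L$ this is a case of [KT].

*Proof.* Write $L$ and the summands of $G$ as differences of smooth very ample curves. Then $\|\Phi_0^nG\|$ is the total cohomology dimension of a fixed number of line bundles. Each is given by a signed sum of $O(n)$ curves $f^k(H)$, with $0\le k\le n$ and $H$ in a fixed finite list.

As $f$ acts by an isometry, any two of these curves have intersection number $O((\rho+\varepsilon)^n)$, for each $\varepsilon>0$. Add or subtract the curves one at a time. Each step changes the total cohomology dimension by at most that of a line bundle of degree $O(n(\rho+\varepsilon)^n)$ on a curve of bounded genus. Thus $e^{h(\Phi_0)}\le\rho$.

The opposite inequality follows from $|\chi(\mathcal O_H,\Phi_0^n\mathcal O_{H'})|=H\cdot f^n(H')$, since very ample classes span $\operatorname{NS}(X)_{\mathbb R}$. ∎

Put $\gamma_Z=\sup_{E\in\mathbf D_Z}\gamma_\Phi(E)$, so that $\gamma_Z\le e^{h(\Phi)}$. Apply Lemma 2.1 with $\mathcal N=\mathbf D_Z$ and $\delta=\delta(G,\Phi_0^pG)$, and let $p\to\infty$. This gives $e^{h(\Phi)}\le\max\{\rho,\gamma_Z\}$.

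For $C\subset Z$, the object $\Phi_0^n\mathcal O_C(a)$ is a shifted line bundle of degree $O(n)$ on a curve in $Z$, so it has growth rate $1$. Exchanging $\Phi$ and $\Phi_0$ therefore gives $\rho\le e^{h(\Phi)}$. Hence
$$e^{h(\Phi)}=\max\{\rho,\gamma_Z\}.$$

Since $f$ preserves the nef cone, $\rho$ is an eigenvalue of an automorphism of the Néron–Severi lattice. So it is a unit of degree at most the Picard number. Together with Corollary 5.2, this proves Theorem 1.3 in the present case.

### 6.2. Relatively minimal elliptic surfaces

Let $\pi\colon X\to B$ be the fibration. Some power $\omega^k$ is the pull-back of a line bundle of nonzero degree, and $Z$ is the union of the reducible fibres.

Let $\mathcal N$ be the category of objects supported on finitely many fibres. It is characterized by $E\otimes\omega^k\simeq E$. As $\Phi$ commutes with the Serre functor, $\Phi^{\pm1}$ preserves $\mathcal N$.

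The spherical objects of $\mathcal N$ lie in $\mathbf D_Z$ and generate it. So $\Phi^{\pm1}$ preserves $\mathbf D_Z$. It also preserves the orthogonal complement $\mathcal N'$ of $\mathbf D_Z$ in $\mathcal N$, which consists of the objects on irreducible fibres.

**Lemma 6.3.** *The number $\sup_{E\in\mathcal N'}\gamma_\Phi(E)$ is an algebraic unit of degree at most two.*

*Proof.* Consider the objects $\mathcal O_x$ and $\Theta(\mathcal O_y)$ supported on a given irreducible fibre. The thick subcategory they generate is stable under twisting by an ample line bundle and its inverse, because it contains all points of the fibre. So it is a tensor ideal, and by [Tho] it contains every object supported on that fibre. It therefore suffices to consider such objects $E$.

All factors of $\Phi^nE$ have $c_1^2=0$. By Corollary 2.3, $\Phi^nE$ is a shift of a semistable sheaf $M$. We claim that $\|M\|$ is bounded by a constant multiple of the norm of its numerical class.

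This is clear if $M$ has dimension zero. Otherwise its reduced support is an integral curve $C$ with $C^2=0$ and $\omega_C\simeq\mathcal O_C$. Let $N$ be a stable factor of a twist of $M$ by a line bundle. The map $N(-C)\to N$ is a map between stable sheaves of equal slope and is not surjective, so it vanishes. Thus $N$ is an $\mathcal O_C$-module.

By stability, one of $\operatorname{Hom}(\mathcal O_C,N)$ and $\operatorname{Hom}(N,\mathcal O_C)$ vanishes unless $N\simeq\mathcal O_C$. Hence $h^0(N)+h^1(N)\le|\chi(N)|+2$. Summing over the stable factors proves the claim.

Conversely, Euler characteristics bound the norm of the class by a multiple of $\|M\|$. So $\gamma_\Phi(E)$ is the growth rate of the class of $\Phi^nE$. The classes of objects of $\mathcal N'$ form a $\Phi$-invariant lattice of rank two. Thus $\gamma_\Phi(E)$ is the modulus of an eigenvalue of a fixed element of $\mathrm{GL}_2(\mathbb Z)$. ∎

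Put $\nu(\Phi)=\sup_{E\in\mathcal N}\gamma_\Phi(E)$. By Corollary 5.2 and Lemma 6.3, it is a unit of bounded degree. It remains to prove that
$$e^{h(\Phi)}=\max\{\nu(\Phi),\nu(\Phi^{-1})\}.\tag{6.1}$$
The inequality $\ge$ follows from $h(\Phi)=h(\Phi^{-1})$.

The quotient $\mathbf D(X)/\mathcal N$ is the derived category of the generic fibre $X_\eta$. The diagonal of $X_\eta$ lies in the thick subcategory generated by $G_\eta^\vee\boxtimes G_\eta$ [BV, §3.4]. Applying the corresponding integral functors, we find a constant $c$ with
$$\delta\big(G_\eta,(\Phi^pG)_\eta\big)\le c\dim_{\mathbb C(B)}\operatorname{Ext}^\bullet\big(G_\eta,(\Phi^pG)_\eta\big).$$

Let $F$ be a smooth fibre. By semicontinuity and Serre duality, the dimension on the right is at most
$$\hom^\bullet(G\otimes\mathcal O_F,\Phi^pG)=\hom^\bullet\big(G\otimes\omega^{-1},\Phi^{-p}(G\otimes\mathcal O_F)\big).$$
Its growth rate in $p$ is at most $\nu(\Phi^{-1})$. Lemma 2.1 now gives the inequality $\le$ in (6.1). This completes the proof of Theorem 1.3. ∎

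### 6.3. Proof of Corollary 1.4

Abelian and bielliptic surfaces are covered by Theorem 1.1. In all other cases $K_X\not\equiv0$, and we check $(*)$.

If $\kappa(X)\ge1$, every $(-2)$-curve is orthogonal to the pull-back of the canonical class of the minimal model. For $\kappa(X)=2$, the Hodge index theorem shows that these curves form a finite negative definite configuration. For $\kappa(X)=1$ they lie in fibres of the elliptic fibration, and $(*)$ follows from Zariski's lemma. The latter argument also applies in case (3).

If $X$ is a blow-up of an abelian or bielliptic surface, all its rational curves are exceptional. If $X$ is birationally ruled over a curve of positive genus, its $(-2)$-curves lie in fibres. They cannot fill a fibre, since $K_X$ has degree $-2$ on it. In both cases $Z$ is negative definite.

Finally, if $-K_X$ is big, every $(-2)$-curve is orthogonal to the positive part of its Zariski decomposition. The Hodge index theorem applies again. ∎
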